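\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{looptheorem}{Double Loop Space Theorem}
\newtheorem*{maxtheorem}{Theorem on Maxwell Strata}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bY}{\mathbf Y}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}

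\title[Stable cohomology of complements of multisingularity strata]
{Stable cohomology of complements of multisingularity strata:\\
double loop spaces and Maxwell sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the complement of an arbitrary closed stratum of multisingularities in the base of a versal deformation of an isolated critical point in $m$ complex variables. If the critical point has sufficiently high multiplicity, the integral cohomology of this complement in degrees at most $2m$ is that of a double loop space. The space to be looped is obtained by excluding the same multisingularities from a single level of the function. This answers Arnold's problem on stable cohomology for all such strata in the range where the number of variables is large compared with the degree. We deduce explicit formulas for the stable rational cohomology of the complement of the Maxwell set, and of the spaces of Morse functions with at most $r$ critical points on each level.
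\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we describe the stable cohomology of complements of multisingularity strata in versal deformations of holomorphic functions. Such a stratum is defined by a condition on all the critical points that lie on one level. The basic example is the Maxwell set, the closure of the set of functions that take the same value at two different critical points. Loop space models are classical for the discriminant and the caustic, whose definitions involve one critical point at a time. We know of no earlier model for general multisingularities, or for the Maxwell set in many variables. For functions of $m$ variables, our description covers the degrees $q\leqslant 2m$, and hence any given degree once $m$ is large. We do not compute the groups with $q>2m$.

\subsection*{Historical Background}
The complement of the discriminant of the singularity $A_\mu$ is a classifying space of a braid group. In 1970, V.~I.~Arnold \cite{Ar1} proved that its cohomology stabilizes as $\mu$ grows. These groups were computed by D.~B.~Fuchs \cite{Fu}, F.~R.~Cohen \cite{Co} and F.~V.~Vainshtein \cite{Vai}. By a theorem of G.~Segal \cite{Se}, the stable ring is $H^*(\Omega^2S^3)$.

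Arnold then asked for the corresponding stable rings of arbitrarily complicated singularities, both for the discriminant and for other bifurcation sets, the Maxwell set among them; see \cite{Ar2} and \cite[Problems 1975-19, 1976-28, 1985-7, 1985-22]{Ar3}.

In the 1980s, V.~A.~Vassiliev solved this problem for discriminants and caustics \cite{Va1,Va2}. For functions of $m$ variables, his answers are the cohomology rings of
\[
\Omega^{2m}S^{2m+1}\qquad\text{and}\qquad \Omega^{2m}\Sigma^{2m}\bigl(U(m)/O(m)\bigr).
\]
Stabilization theorems for more general strata are also due to him. In 1993, N.~A.~Nekrasov \cite{Ne} studied the cohomology of the complement of the bifurcation diagram of $A_\mu$.

Vassiliev's models, like the more recent $h$-principle of A.~Aumonier \cite{Au}, arise from the jet extension of a function. They apply to conditions on the jet at one point of the source. Equality of two critical values is not a condition of this kind.

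\subsection*{Reduction to a Single Level}
We take loops in the target of the function. Let $\tau$ be a class of allowed multisingularities (Definition~\ref{class}). For a singularity $g$, let $\bU(g;\tau)$ be the set of small parameters of a versal deformation for which \emph{every} level of the deformed function is allowed. Let $\bY_d(\tau)$ be the space of polynomials
\[
z_1^d+\dots+z_m^d+(\text{terms of lower degree})
\]
whose \emph{zero} level is allowed.

\begin{looptheorem}
For every $m\geqslant1$, there is a number $d_0$ with the following property. Let $\tau$ be a class, let $g$ be an isolated singularity in $m$ variables of multiplicity at least $d_0$, and let $d\geqslant d_0$. Then there are isomorphisms, compatible with multiplication,
\[
H^q\bigl(\bU(g;\tau);\Z\bigr)\cong H^q\bigl(\Omega^2\bY_d(\tau);\Z\bigr),\qquad q\leqslant 2m.
\]
\end{looptheorem}

The comparison map sends a function $f$ to the family $y\mapsto f-y$, where $y\in\C$. The main step is to show that different levels of one polynomial behave cohomologically like levels of independent polynomials. The only difference is that two levels of one polynomial cannot share a singular point, and this is a condition of complex codimension $m$.

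We use Vassiliev's method of resolving a discriminant and comparing it with finite-dimensional approximations of a function space \cite{Va2}. The resolution is written in the sheaf form of V.~Goryunov and D.~Mond \cite{GM}. In the smooth category, the idea of classifying maps with prescribed multisingularities by a construction in the target belongs to A.~Sz\H{u}cs and R.~Rim\'anyi; see \cite{RS}.

\subsection*{Cohomology of the Complements of Maxwell Strata}
The theorem is effective because $\bY_d(\tau)$ has only one stratum for each allowed type of multisingularity. We carry out the computation for the classes
\[
\mathsf M=\{\varnothing,A_1,A_2\},\qquad \mathsf N_r=\{\varnothing,A_1,2A_1,\dots,rA_1\}\quad(r\geqslant1).
\]
The space $\bU(g;\mathsf M)$ is the complement of the Maxwell set. The space $\bU(g;\mathsf N_r)$ consists of the Morse functions with at most $r$ critical points on each level. Set
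\begin{equation}\label{series}
a(t)=(1+t)(1+t^3)\prod_{i\geqslant1}(1+t^{4i+1}),\qquad
w(t)=t^2\prod_{i\geqslant0}(1+t^{4i+1}).
\end{equation}
Let $W$ and $\overline W$ be graded real vector spaces with Poincar\'e series $w(t)$ and $w(t)/t$. Let $\sigma_i(t)$ and $\Pi(t)$ be the Poincar\'e series of $\Sym^iW$ and $\Sym\overline W$, where symmetric powers are taken in the graded sense. Put
\begin{equation}\label{br}
b_r(t)=\Pi(t)\sum_{i=0}^r(-t)^{r-i}\sigma_i(t)-(-t)^r.
\end{equation}

\begin{maxtheorem}
For the classes in the table
\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c||c|c|}\hline
$\tau$&$\mathsf M$&$\mathsf N_r$\\ \hline\hline
$L_\tau(t)$&$\dfrac1{1+t-t\,a(t)}$&$\dfrac{\Pi(t)}{(1+t)(1-b_r(t)/t)}$\\[2mm] \hline
\end{tabular}
\end{center}
define integers $\ell_n$ by
\begin{equation}\label{ell}
L_\tau(t)=\prod_{n\ \mathrm{odd}}(1+t^n)^{\ell_n}\prod_{n\ \mathrm{even}}(1-t^n)^{-\ell_n}.
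\end{equation}
If $g$ has multiplicity at least $d_0$, then in degrees at most $2m-4$ the ring $H^*(\bU(g;\tau);\Q)$ is the free graded-commutative algebra with $\ell_{q+1}$ generators in each degree $q$.
\end{maxtheorem}

\subsection*{Organization of the Paper}
The paper has three parts.
\begin{enumerate}
\item \emph{The general theorem.} Sections~\ref{Res} and~\ref{Ind} construct the resolutions and prove the independence of levels. Section~\ref{Loop} treats spaces of polynomials, and Section~\ref{Stab} passes to versal deformations.
\item \emph{Explicit computations.} Sections~\ref{Max} and~\ref{Mult} deal with the classes $\mathsf M$ and $\mathsf N_r$.
\item \emph{Background.} Section~\ref{Def} contains the definitions and two elementary estimates. The Appendix lists the facts about sheaves that we use.
\end{enumerate}

\section{Multisingularities and Their Complements}\label{Def}

Fix $m\geqslant1$. A \emph{singularity} is a holomorphic germ $g:(\C^m,0)\to(\C,0)$ with an isolated critical point at $0$. Its \emph{multiplicity} is its order of vanishing, and $\mu(g)$ is its Milnor number. We use the following standard facts \cite{AGV}. A germ with the same $(\mu(g)+1)$-jet as $g$ is obtained from $g$ by a change of coordinates. Under a small deformation of $g$, the Milnor numbers of the critical points near $0$ add up to $\mu(g)$. Adding to $g$ all polynomials of degree at most $\mu(g)$ gives a versal deformation.

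A \emph{multisingularity} is a finite unordered collection $\eta=(g_1,\dots,g_s)$ of singularities, possibly empty. We set $\mu(\eta)=\sum\mu(g_i)$. If a function $f$ has finitely many critical points and $y\in\C$, then $\eta(f,y)$ denotes the collection of germs $z\mapsto f(x+z)-y$, where $x$ runs over the critical points with $f(x)=y$.

\begin{definition}\label{class}
A \emph{class} is a set $\tau$ of multisingularities with the following properties.
\begin{itemize}
\item[(T1)] It is invariant under separate changes of coordinates in the germs $g_i$, and under multiplication of all $g_i$ by a common nonzero constant.
\item[(T2)] For all $s$ and $\nu$, the $(\nu+1)$-jets of the collections $(g_1,\dots,g_s)\in\tau$ with Milnor number $\nu$ form a constructible set.
\item[(T3)] If $(g_1,\dots,g_s)\in\tau$ and $g_{i,\lambda}$ are deformations of the $g_i$, then for small $\lambda$ the singular points near $0$ of all the hypersurfaces $g_{i,\lambda}=0$ form a multisingularity in $\tau$.
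\item[(T4)] It contains the empty collection and the Morse singularity $A_1$.
\end{itemize}
A value $y$ is \emph{forbidden} for $f$ if $\eta(f,y)\notin\tau$.
\end{definition}

Thus a class is the complement of a closed stratum of multisingularities. Condition (T4) says that this stratum does not contain the generic function.

\begin{definition}
Let $g_\lambda$ be a versal deformation of $g$. Then $\bU(g;\tau)$ is the set of $\lambda$ in a sufficiently small ball for which $g_\lambda$ has no forbidden values. Only the critical points near $0$ are taken into account.
\end{definition}

The cohomology of this space does not depend on the choices, since every versal deformation is equivalent to the product of a miniversal one and a trivial one. Every singularity other than $A_1$ and $A_2$ deforms to $A_3$, and therefore to $2A_1$. A small deformation of $A_1$ or $A_2$ has at most one critical point on each level. Hence $\bU(g;\mathsf M)$ is the complement of the Maxwell set.

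\begin{definition}
Let $\Lambda$ be the space of polynomials in $z_1,\dots,z_m$ of degree less than $d$, and let $P=z_1^d+\dots+z_m^d+\Lambda$. Set
\begin{gather*}
\Sigma=\{f\in P\mid\eta(f,0)\notin\tau\},\qquad \bY_d(\tau)=P\setminus\Sigma,\\
\bU_d(\tau)=\{f\in P\mid f-y\notin\Sigma\ \text{ for all }y\in\C\}.
\end{gather*}
\end{definition}

The projection $\{(f,x)\mid df(x)=0\}\to P$ is finite of degree $(d-1)^m$. In particular, critical points and critical values remain bounded on bounded subsets of $P$. By (T2) and (T3), the set $\Sigma$ is closed and algebraic.

\begin{lemma}\label{interp}
If $d\geqslant n(k+1)$, then the $k$-jets of an element of $P$ at any $n$ distinct points can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
Choose a linear form $l$ separating the points $x_1,\dots,x_n$. The polynomials $p\prod_{j\ne i}(l-l(x_j))^{k+1}$ with $\deg p\leqslant k$ lie in $\Lambda$. They have zero $k$-jet at $x_j$ for $j\neq i$, and an arbitrary $k$-jet at $x_i$.
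\end{proof}

\begin{lemma}\label{codim}
For every $R$, there is a number $M$ such that the following holds for all large $d$.
\begin{itemize}
\item[\rm(a)] The polynomials $f\in P$ with $\mu(\eta(f,y))>M$ for some $y$ form a set of complex codimension at least $R$.
\item[\rm(b)] The polynomials with at least $R$ forbidden values form a set of complex codimension at least $R$. The set $\Sigma$ has complex codimension at least $2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $J_k$ be the space of polynomials with terms of degrees $2,\dots,k$, and let $X_k\subset J_k$ be the algebraic subset where $k\leqslant\mu\leqslant\infty$. We recall why its codimension is unbounded. For $l>k$, finite determinacy shows that $X_l$ lies in the preimage of $X_k$. For $p\in J_k$, the polynomial $p+\sum z_i^{k+1}$ has $\mu\leqslant k^m$. Hence, for $l>k^m$, the set $X_l$ contains no whole fibre of $J_l\to J_k$, and its codimension exceeds that of $X_k$.

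Choose $k$ for which $X_k$ has codimension at least $R$. By Lemma~\ref{interp}, having a critical point with $\mu\geqslant k$ is a condition of codimension at least $R$ on $f$. So is having $R+1$ critical points on one level. We may therefore take $M=kR$.

(b) By (T4), a forbidden level contains either a degenerate critical point or two critical points. Each possibility imposes one condition on $f$, or two if the value is prescribed. For $R$ different levels, these conditions involve the $2$-jets at no more than $2R$ distinct points. They are independent by Lemma~\ref{interp}.
\end{proof}

It follows that $\bY_d(\tau)$ is $2$-connected for large $d$.

\medskip\noindent\textsc{Notation.}
We write $C_r(X)$ for the space of $r$-element subsets of $X$, and $C_r=C_r(\C)$. The letter $\F$ denotes a field, and $\varepsilon$ is the sign local system on $C_r(X)$ with fibre $\F$. If $\cF$ is a sheaf and $Z$ is locally closed, $\cF_Z$ is the restriction of $\cF$ to $Z$, extended by zero. The \emph{codimension of a sheaf} is the \emph{real} codimension of the set where its stalks are nonzero. In Sections~\ref{Def}--\ref{Stab}, no lower bound on $d$ depends on $\tau$ or $\F$.

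\section{The Multiple Point Resolution}\label{Res}

For a sheaf or a bounded complex of sheaves $\cF$ on a manifold $B$, put
\[
h^q(B;\cF)=\operatorname{Ext}^q(\cF,\F_B).
\]
If $V\subset B$ is open, then $h^q(B;\F_V)=H^q(V;\F)$. A continuous map $\varphi:B\to B'$ induces homomorphisms $\varphi^*:h^q(B';\cF)\to h^q(B;\varphi^{-1}\cF)$. We also allow $\varphi$ to be a decreasing family of open subsets $V\subset B'$. In that case $\varphi^*$ is the map to $\varinjlim h^q(V;\cF)$. Properties (A1)--(A6) used below are stated in the Appendix.

\begin{definition}
We call $\cF$ \emph{$N$-stable for $\varphi$} if $\varphi^*$ is bijective for $q<N$ and injective for $q=N$.
\end{definition}

\begin{lemma}\label{five}
{\rm(a)} If $\cF$ and $\varphi^{-1}\cF$ have codimension greater than $N$, then $\cF$ is $N$-stable.

{\rm(b)} An extension of $N$-stable sheaves is $N$-stable.

{\rm(c)} Let $0\to\cF\to\cF^0\to\cF^1\to\cdots$ be exact. Suppose that $\cF^a$ is $(N+a)$-stable for $a\leqslant N$, and that $\cF^{N+1}$ and $\varphi^{-1}\cF^{N+1}$ have codimension at least $2N+2$. Then $\cF$ is $N$-stable.
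\end{lemma}

\begin{proof}
Claim (a) follows from (A2), and (b) follows from the Five Lemma. The Five Lemma also shows that the kernel of a surjection from an $n$-stable sheaf onto an $(n+1)$-stable sheaf is $n$-stable. In (c), the image of $\cF^N\to\cF^{N+1}$ is $(2N+1)$-stable by (a). By descending induction, the kernel of $\cF^a\to\cF^{a+1}$ is $(N+a)$-stable.
\end{proof}

Let $B$ be a locally compact semialgebraic set, and let $X$ be an affine space. Let $Z\subset B\times X$ be a closed semialgebraic subset whose projection $\pi:Z\to B$ is proper. Denote its fibres by $Z_b$, and set
\[
Z_r=\{(b,\alpha)\in B\times C_r(X)\mid\alpha\subset Z_b\},\qquad \cF^r=p_!\,\varepsilon_{Z_r},
\]
where $p$ is the projection to $B$ and $p_!$ is not derived. In particular, $\cF^0=\F_B$.

\begin{lemma}[cf.\ \cite{GM,Va2}]\label{resol}
There is an exact sequence
\[
0\longrightarrow\F_{B\setminus\pi(Z)}\longrightarrow\cF^0\longrightarrow\cF^1\longrightarrow\cF^2\longrightarrow\cdots.
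\]
\end{lemma}

\begin{proof}
Since $\pi$ is proper, a section of $\cF^r$ over $V\subset B$ is the same as a locally constant function $c$ on the $r$-fold fibre product of $\pi^{-1}(V)$ over $V$ that is skew-symmetric and vanishes when two arguments coincide. Put
\[
(\partial c)(x_0,\dots,x_r)=\sum\nolimits_i(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_r).
\]
By (A6), the stalk at $b$ consists of the functions of the same kind on $Z_b^r$. Thus the complex of stalks is the augmented cochain complex of the simplex with vertex set $\pi_0(Z_b)$. It is acyclic if $Z_b\neq\varnothing$, and equals $\F$ otherwise.
\end{proof}

\section{Independence of Different Levels}\label{Ind}

Fix $r\geqslant1$. Let $B'_r$ be the bundle over $C_r$ whose fibre over $\by$ consists of the families $(f_y)_{y\in\by}$ of elements of $P$. The constant families give an embedding
\[
\iota:B_r=P\times C_r\longrightarrow B'_r.
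\]
Let $Z'_r\subset B'_r$ be the closed set where $f_y-y\in\Sigma$ for every $y\in\by$, and put $\cS_r=\varepsilon_{Z'_r}$. We shall resolve $\cS_r$ by sheaves that are defined by conditions on finitely many jets.

For $b=(\by,(f_y))\in B'_r$, set
\[
\Sing(b)=\{(y,x)\in\by\times\C^m\mid f_y(x)=y,\ df_y(x)=0\},
\]
and let $\mu(b)$ be the sum of the Milnor numbers at these points.

Fix integers $s\leqslant\nu<k$ and $a\geqslant0$, and put $n=s+a$. Let $K$ be the manifold of triples $(\by,\sigma,\alpha)$, where $\by\in C_r$, and $\sigma,\alpha$ are disjoint subsets of $\by\times\C^m$ with $s$ and $a$ elements. Let $\cE\to K$ be the vector bundle whose fibre consists of the collections of $k$-jets of functions on $\C^m$, one jet at $x$ for each $(y,x)\in\sigma\cup\alpha$. Taking the jets of the polynomials $f_y-y$ gives a diagram
\[
B'_r\xleftarrow{\ p\ }B'_r\times_{C_r}K\xrightarrow{\ j\ }\cE.
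\]
The fibres of $p$ have complex dimension $mn$. Define $T\subset\cE$ by three conditions:
\begin{enumerate}
\item all $n$ jets have zero constant and linear terms;
\item the Milnor numbers of the jets at the points of $\sigma$ add up to $\nu$;
\item for every $y\in\by$, the jets at the points of $\sigma$ over $y$ form a multisingularity that is not in $\tau$.
\end{enumerate}
These conditions make sense because $\nu<k$. The first two define a locally closed set. Along this set no critical point splits off from a point of $\sigma$, so the third condition is closed on it by (T3). The set $T$ is semialgebraic and locally trivial over $K$.

By (T4), the part of $\sigma$ over each $y$ contains two points or a degenerate point. Therefore
\begin{equation}\label{codT}
\operatorname{codim}_\C T\geqslant mn+a+2r.
\end{equation}

\begin{definition}
Let $\cL$ be the tensor product of the sign systems of $\by$ and $\alpha$, restricted to $T$ and extended by zero. The sheaves $\cG^a_{\nu,s}=p_!\,j^{-1}\cL$ on $B'_r$ are called \emph{elementary sheaves of order $k$}.
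\end{definition}

The map $p$ has finite fibres on $j^{-1}(T)$, so $\cG^a_{\nu,s}=Rp_!\,j^{-1}\cL$.

\begin{lemma}\label{elem}
Let $d\geqslant n(k+1)$. Then $\cG^a_{\nu,s}$ and $\iota^{-1}\cG^a_{\nu,s}$ have codimension at least $2a$. Moreover, $\cG^a_{\nu,s}$ is $(4r+2m+2a-1)$-stable for $\iota$.
\end{lemma}

\begin{proof}
By Lemma~\ref{interp}, the map $j$ is an affine bundle. Let $K^\circ\subset K$ be the open set where the $n$ points have distinct projections to $\C^m$, and let $\cE^\circ$ be its preimage in $\cE$. The same lemma shows that $j:P\times K^\circ\to\cE^\circ$ is an affine bundle. A point of $\C^m$ lies on only one level of a given polynomial, so the part of $j^{-1}(T)$ in $P\times K$ is contained in $P\times K^\circ$. Both codimension estimates now follow from \eqref{codT}.

By (A1), (A3), (A4) and (A6), the homomorphism $\iota^*$ in degree $q$ is identified with the restriction
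\[
h^{q+2mn}(\cE;\cL)\longrightarrow h^{q+2mn}(\cE^\circ;\cL).
\]
The preceding term in its long exact sequence is $h^{q+2mn}(\cE;\cL_{\cE\setminus\cE^\circ})$. The set $K\setminus K^\circ$ has complex codimension at least $m$. Hence $\cL_{\cE\setminus\cE^\circ}$ has codimension at least $2(mn+a+2r+m)$. By (A2), this term vanishes for $q<4r+2m+2a$.
\end{proof}

\begin{proposition}\label{devis}
For all $r$ and $N$, there is a number $k$ such that the following holds for large $d$. Let $\varphi$ be either $\iota$ or a decreasing family of open subsets of $B_r$; in the second case, restrict all sheaves to $B_r$. If the elementary sheaves $\cG^a_{\nu,s}$ of order $k$ with $a\leqslant N$ are $(N+a)$-stable for $\varphi$, then $\cS_r$ is $N$-stable for $\varphi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{codim}(a), we can choose $k$ so that the set $\{\mu(b)\geqslant k\}$ has real codimension greater than $N$ both in $B'_r$ and in $B_r$. Put
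\[
Z(\nu,s)=\{b\in Z'_r\mid\mu(b)=\nu,\ |\Sing(b)|=s\}.
\]
The function $\mu(b)$ is upper semicontinuous. Where it is constant, singular points may split but cannot disappear, so $|\Sing(b)|$ is lower semicontinuous there. Consequently, $\cS_r$ has a finite filtration whose quotients are the sheaves $\varepsilon_{Z(\nu,s)}$ with $\nu<k$ and one sheaf supported on $\{\mu\geqslant k\}$. By Lemma~\ref{five}(a,b), it suffices to treat $\varepsilon_{Z(\nu,s)}$.

Let $G$ be the set $j^{-1}(T)$ for $a=0$. Its points are pairs $(b,\sigma)$ with $\sigma\subset\Sing(b)$. Consider the space over $G$ with fibres $\Sing(b)\setminus\sigma$. Its projection to $G$ is proper. Indeed, singular points remain bounded, and if an additional singular point tended to a point of $\sigma$, the Milnor numbers at the limiting set $\sigma$ would add up to more than $\nu$.

The complement of the image of this projection consists of the pairs with $\sigma=\Sing(b)$. The map $p$ sends it homeomorphically onto $Z(\nu,s)$, because $\Sing(b)$ varies continuously on $Z(\nu,s)$. Apply Lemma~\ref{resol} on $G$, tensor with the sign system of $\by$, and apply $p_!$. The last functor is exact here, since $p|_G$ has finite fibres. We obtain an exact sequence
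\[
0\longrightarrow\varepsilon_{Z(\nu,s)}\longrightarrow\cG^0_{\nu,s}\longrightarrow\cG^1_{\nu,s}\longrightarrow\cdots.
\]
Lemma~\ref{five}(c) applies to it, by the codimension estimate of Lemma~\ref{elem} for $a=N+1$.
\end{proof}

Combining Lemma~\ref{elem} with Proposition~\ref{devis}, we obtain:

\begin{theorem}\label{indep}
For fixed $r$ and large $d$, the sheaf $\cS_r$ is $(4r+2m-1)$-stable for $\iota$.
\end{theorem}

\section{Cohomology of the Spaces $\bU_d(\tau)$}\label{Loop}

In this section, $\bU=\bU_d(\tau)$, $\bY=\bY_d(\tau)$, and $d$ is large. Let $\cA$ be the space of continuous maps $\psi:S^2=\C\cup\{\infty\}\to P$. Set
\[
\cU=\{\psi\in\cA\mid\psi(y)-y\in\bY\ \text{ for all }y\in\C\}.
\]
For $\psi$ in a bounded set, this condition holds automatically outside a fixed disc. Hence $\cU$ is open. The constant maps in $\cU$ form the space $\bU$.

\begin{lemma}\label{loops}
The space $\cU$ is weakly homotopy equivalent to $\Omega^2\bY$.
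\end{lemma}

\begin{proof}
Let $P(n)\subset P$ be the closed ball of radius $n$ about $f_0=\sum z_i^d$. Choose increasing closed discs $\Delta_n\subset\C$ whose interiors contain all critical values of the elements of $P(n)$. Let $\Delta'_n$ be the closure of $S^2\setminus\Delta_n$, and put
\[
\cU(n)=\{\psi\in\cU\mid\psi(\Delta'_n)\subset P(n)\}.
\]
These sets increase, and every compact subset of $\cU$ lies in one of them.

The restriction $\cU(n)\to\operatorname{Map}(\Delta'_n,P(n))$ is a pullback of the fibration $\operatorname{Map}(\Delta_n,\bY)\to\operatorname{Map}(\partial\Delta_n,\bY)$, and its base is convex. Thus $\cU(n)$ is equivalent to the fibre over the constant map $f_0$. This fibre is the space of maps $\Delta_n\to\bY$ that equal $f_0-y$ on the boundary. It is equivalent to $\Omega^2\bY$, since $\bY$ is simply connected. The inclusion of the $n$-th fibre into the next one attaches a fixed collar to each map, so it is a homotopy equivalence.
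\end{proof}

\begin{theorem}\label{global}
For large $d$, we have $H_q(\cU,\bU;\Z)=0$ for $q\leqslant2m+1$. Hence there are multiplicative isomorphisms
\[
H^q(\bU_d(\tau);\Z)\cong H^q(\Omega^2\bY_d(\tau);\Z),\qquad q\leqslant2m.
\]
\end{theorem}

\begin{proof}
Put $N=2m+1$ and let $e>2N+1$. Let $\cA_e\subset\cA$ be the finite-dimensional affine space of maps given by polynomials of degree at most $e$ on $S^2\subset\R^3$. Put $\cU_e=\cU\cap\cA_e$, and let $\varphi:P\to\cA_e$ be the inclusion of the constant maps.

The set $Z=\{(\psi,y)\in\cA_e\times\C\mid\psi(y)-y\in\Sigma\}$ is semialgebraic and proper over $\cA_e$. Lemma~\ref{resol} gives a resolution $\cF^\bullet$ of $\F_{\cU_e}$. For $1\leqslant r\leqslant e$, evaluation is an affine bundle
\[
\mathrm{ev}:\cA_e\times C_r\longrightarrow B'_r.
\]
Its restriction to $P\times C_r$ is $\iota$, and $\varepsilon_{Z_r}=\mathrm{ev}^{-1}\cS_r$. By Lemma~\ref{codim}(b), the set $Z_r$ has real codimension at least $4r$. Its projection to $\cA_e$ therefore has real codimension at least $2r$. In particular, $\cF^{N+1}$ has codimension at least $2N+2$. The same holds for $\varphi^{-1}\cF^{N+1}$, again by Lemma~\ref{codim}(b).

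Let $1\leqslant r\leqslant N$. The sheaves $R^ip_!\,\varepsilon_{Z_r}$ vanish for $i>2r$. For $i>0$, their stalks can be nonzero only where the fibre of $Z$ is infinite. This set is disjoint from $P$, and it has real codimension at least $2e$, since it lies in the projection of $Z_e$. By (A2), replacing $\cF^r$ with $Rp_!\,\varepsilon_{Z_r}$ changes neither the groups $h^q$ with $q\leqslant N+r$ nor the map $\varphi^*$ on them. By (A3) and (A4), this map is thus identified with
\[
\iota^*:h^{q+2r}(B'_r;\cS_r)\longrightarrow h^{q+2r}(B_r;\iota^{-1}\cS_r).
\]
For $r=1$, the map $\iota$ is the identity. For $r\geqslant2$, we have $N+3r\leqslant4r+2m-1$, and Theorem~\ref{indep} applies. In both cases $\cF^r$ is $(N+r)$-stable. So is $\cF^0$, because $P$ and $\cA_e$ are contractible.

Lemma~\ref{five}(c) now gives $H^q(\cU_e,\bU;\F)=0$ for $q\leqslant N$ and every field $\F$. Semialgebraic sets have finitely generated homology, so $H_q(\cU_e,\bU;\Z)=0$ for $q\leqslant N$.

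Finally, $\cU$ is open and $\bigcup_e\cA_e$ is dense in $\cA$. Approximating singular chains by piecewise affine chains with vertices in $\bigcup_e\cA_e$, we get $H_*(\cU)=\varinjlim H_*(\cU_e)$. This proves the first assertion, and Lemma~\ref{loops} gives the second.
\end{proof}

\section{Stabilization for Versal Deformations}\label{Stab}

We now compare $\bU_d(\tau)$ with the local complements. The result is a stabilization theorem of the kind proved by Vassiliev \cite{Va1,Va2}. We include a proof of the form that we need.

Call $f\in P$ \emph{adapted} if its germ at $0$ is a singularity, and all its other critical points are nondegenerate and have distinct nonzero values. Let $\varphi_f$ be the family of open sets $V\times C_r\subset B_r$, where $V$ runs over the balls about $f$.

\begin{lemma}\label{local}
Let $\cG^a_{\nu,s}$ be an elementary sheaf of order $k$, and put $L=(s+a)(k+1)$. Let $f\in P$ be adapted, with multiplicity at least $mL$ at $0$. Then $\iota^{-1}\cG^a_{\nu,s}$ is $N$-stable for $\varphi_f$ for every $N$.
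\end{lemma}

\begin{proof}
By (A3), we must show that the map
\begin{equation}\label{germ}
h^*(P\times K;j^{-1}\cL)\longrightarrow\varinjlim\nolimits_V h^*(V\times K;j^{-1}\cL)
\end{equation}
is bijective. For $\kappa=(\by,\sigma,\alpha)\in K$, let $\|\kappa\|$ be the largest absolute value of the elements of $\by$ and of the coordinates of the points of $\sigma\cup\alpha$. For $\lambda\in\Lambda$, let $\|\lambda\|$ be the largest absolute value of a coefficient. Identify $P$ with $\Lambda$ by $f+\lambda\mapsto\lambda$, and put
\[
Q(\epsilon)=\{(\lambda,\kappa)\mid\|\lambda\|<\epsilon,\ \|\kappa\|<\epsilon\}.
\]

At a point of $j^{-1}(T)$, every level $y\in\by$ contains a degenerate critical point or two critical points. Since $f$ is adapted, it follows that $\|\kappa\|\to0$ as $\lambda\to0$ along $j^{-1}(T)$. By (A1), the target of \eqref{germ} is therefore $\varinjlim_\epsilon h^*(Q(\epsilon);j^{-1}\cL)$.

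Let $\rho(\kappa)$ be the remainder of $f$ on division by the $m$ polynomials
\[
\prod_{(y,x)\in\sigma\cup\alpha}\bigl(z_i-z_i(x)\bigr)^{k+1},\qquad i=1,\dots,m.
\]
The $i$-th of them is monic of degree $L$ in $z_i$. Thus $\deg\rho(\kappa)<mL\leqslant d$, and $\rho(\kappa)$ has the same $k$-jets as $f$ at all the points $x$. Its coefficients are polynomials in the coordinates of these points. They vanish when all the points are $0$, because $f\in(z_1^L,\dots,z_m^L)$.

Consider the diffeomorphism $(\lambda,\kappa)\mapsto(\lambda+\rho(\kappa),\kappa)$ of $\Lambda\times K$. It takes the sets $Q(\epsilon)$ to a family that is mutually cofinal with them. It transforms $j$ into the map $j_0$ given by the jets of $\lambda-y$. Hence we may replace $j$ with $j_0$.

The group $\R_{>0}$ acts on $\Lambda\times K$ by
\[
\lambda(z)\mapsto t^d\lambda(z/t),\qquad y\mapsto t^dy,\qquad x\mapsto tx.
\]
By (T1), the sheaf $j_0^{-1}\cL$ is constant along the orbits. All weights of the action are positive, since $\deg\lambda<d$. Thus, for each point, the values of $t$ that move it into $Q(\epsilon)$ form a nonempty interval. By (A5), restriction from $\Lambda\times K$ to $Q(\epsilon)$ is bijective on $h^*$ for every $\epsilon$.
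\end{proof}

\begin{theorem}\label{stab}
For every $N$, there is a number $d_1$ with the following property. If a singularity $g$ has multiplicity at least $d_1$, then for all sufficiently large $d$ and every class $\tau$, there are multiplicative isomorphisms
\[
H^q(\bU_d(\tau);\Z)\cong H^q(\bU(g;\tau);\Z),\qquad q<N.
\]
\end{theorem}

\begin{proof}
For $1\leqslant r\leqslant N$, apply Proposition~\ref{devis} with $N+3r$ in place of $N$. Only finitely many elementary sheaves occur. Let $d_1$ be the largest of the corresponding numbers $mL$.

Choose $l\geqslant\max\{\mu(g)+1,d_1\}$, and let $d\geqslant3(l+1)$ be large. Consider the elements of $P$ with the same $l$-jet at $0$ as $g$. By Lemma~\ref{interp}, each of the following imposes at least one condition on them: a degenerate critical point other than $0$; a critical point other than $0$ with value zero; two critical points other than $0$ with equal values. Hence one of these elements, say $f$, is adapted.

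The germ of $f$ at $0$ is equivalent to $g$, and $P$ is a versal deformation of it. By (T4), the other critical points create no forbidden values near $f$. We may therefore take $\bU(g;\tau)=V\cap\bU_d(\tau)$, where $V$ is a small ball about $f$. By the local conic structure of algebraic sets, shrinking $V$ does not change the cohomology.

Apply Lemma~\ref{resol} to the set of pairs $(f',y)\in P\times\C$ with $f'-y\in\Sigma$. This resolves $\F_{\bU_d(\tau)}$ by $\cF^0=\F_P$ and $\cF^r=Rp_!\,\iota^{-1}\cS_r$. By Lemma~\ref{local} and Proposition~\ref{devis}, the sheaf $\iota^{-1}\cS_r$ is $(N+3r)$-stable for $\varphi_f$ when $r\leqslant N$. By (A3), the sheaf $\cF^r$ is then $(N+r)$-stable for the family of balls $V$. Lemmas~\ref{codim}(b) and~\ref{five}(c) give
\[
H^q\bigl(\bU_d(\tau),V\cap\bU_d(\tau);\F\bigr)=0,\qquad q\leqslant N.
\]
This holds for every field, and the integral statement follows.
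\end{proof}

\begin{proof}[Proof of the Double Loop Space Theorem]
Take $N=2m+1$ and $g_0=\sum z_i^{d_1}$. Choose $d_0\geqslant d_1$ so that Theorem~\ref{global}, and Theorem~\ref{stab} for $g_0$, hold for all $d\geqslant d_0$. Let $g$ have multiplicity at least $d_0$, and let $d'$ be large. Omitting $\tau$, we obtain for $q\leqslant2m$:
\[
H^q(\bU(g))\cong H^q(\bU_{d'})\cong H^q(\bU(g_0))\cong H^q(\bU_d)\cong H^q(\Omega^2\bY_d).\qedhere
\]
\end{proof}

The rational cohomology of a connected loop space of finite type is freely generated by the dual of its rational homotopy \cite{FHT}. This gives:

\begin{corollary}\label{free}
For every class $\tau$, and for $g$ and $d$ as in the Double Loop Space Theorem, the ring $H^*(\bU(g;\tau);\Q)$ is free graded-commutative in degrees at most $2m$. The number of its generators of degree $q\leqslant 2m$ is the rank of $\pi_{q+2}(\bY_d(\tau))$.
\end{corollary}

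\section{Cohomology of the Complement of the Maxwell Set}\label{Max}

From now on, $m\geqslant3$, $d$ is large, and cohomology has real coefficients. We use the following consequence of the Milnor--Moore theorem \cite{FHT}. If $X$ is simply connected and of finite type, and the Poincar\'e series of $\Omega X$ is written in the form \eqref{ell}, then $\ell_n$ is the rank of $\pi_{n+1}(X)$.

Let $O_1$ and $O_2$ be the sets of $3$-jets of types $A_1$ and $A_2$. The sets $O_1$ and $O_{12}=O_1\cup O_2$ are Zariski open in $J_3$.

\begin{lemma}\label{jets}
In degrees at most $2m-2$, the Poincar\'e series of $O_1$ and $O_{12}$ are $w(t)/t^2$ and $a(t)/(1+t)$, respectively.
\end{lemma}

\begin{proof}
Put $\Gamma=GL_m(\C)$, so that $H^*(B\Gamma)=\R[c_1,\dots,c_m]$. The set $O_1$ is an affine bundle over the orbit of nondegenerate quadratic forms. The set $O_2$ is an affine bundle over the orbit of pairs consisting of a quadratic form of corank one and a nonzero cubic form on its kernel. The stabilizers have maximal compact subgroups $O(m)$ and $O(m-1)\times\Z/3$. Therefore
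\[
H^*_\Gamma(O_1)=\R[c_{2i}\mid 2i\leqslant m],\qquad H^*_\Gamma(O_2)=\R[c_{2i}\mid 2i\leqslant m-1],
\]
and the odd Chern classes vanish in both rings.

The set $O_2$ is the smooth hypersurface in $O_{12}$ defined by the determinant of the quadratic part. Its equivariant class is $\pm2c_1$. Since all degrees are even, the Gysin sequence breaks into short exact sequences
\[
0\longrightarrow H^{*-2}_\Gamma(O_2)\longrightarrow H^*_\Gamma(O_{12})\longrightarrow H^*_\Gamma(O_1)\longrightarrow0.
\]
Moreover, $c_1^2=0$, because $c_1$ vanishes on $O_2$. Hence $H^*(B\Gamma)$ maps onto $H^*_\Gamma(O_{12})$. In degrees at most $2m$, the kernel is generated by a regular sequence
\[
c_1^2,\qquad c_{2i+1}-c_1p_i\quad(3\leqslant2i+1\leqslant m),
\]
where the $p_i$ are polynomials in the even Chern classes.

In total degrees at most $2m$, the second page of the Eilenberg--Moore spectral sequence converging to $H^*(O_{12})$ is thus an exterior algebra on generators of degrees $3,5,9,13,\dots$. The generators lie in $\operatorname{Tor}_1$, so they are permanent cycles. This gives the series of $O_{12}$. The same argument for the sequence $c_1,c_3,c_5,\dots$ gives that of $O_1$.
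\end{proof}

Let $O$ be $O_1$ or $O_{12}$, and let $s\geqslant0$. Denote by $G_s$ the space of tuples $(f,x_1,\dots,x_s)$, where the $x_i$ are distinct singular points of the zero level of $f\in P$ with $3$-jets in $O$. Let $E_s\subset G_s$ be the subset where this level has no other singular points.

\begin{lemma}\label{strata}
For fixed $s$ and large $d$, the set $G_s\setminus E_s$ is the zero set of a regular function. Let $\delta_s$ be any such function, and put $\xi=[d\arg\delta_s]$. Then, in degrees at most $2m-2$,
\[
H^*(E_s)=H^*(O^s)\oplus\xi\cdot H^*(O^s).
\]
\end{lemma}

\begin{proof}
Let $Z\to G_s$ be the space of additional singular points of the zero level. This map is finite, because a small deformation of $A_1$ or $A_2$ has at most one singular point on a level. Let $F_n$ be the space of ordered $n$-tuples of distinct points of $\C^m$. It is $(2m-2)$-connected. By Lemma~\ref{interp}, we may assume that, for $a\leqslant2m+2$, the space $Z_a$ is an affine bundle over $O^s\times(F_{s+a}/S_a)$ and a submanifold of complex codimension $(m+1)a$ in $G_s\times C_a(\C^m)$.

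In particular, $G_s=Z_0$ is an affine bundle over a Zariski open subset of an affine space. Its divisor class group is trivial, so the hypersurface $G_s\setminus E_s$ has an equation.

For the resolution of Lemma~\ref{resol}, property (A3) and the Thom isomorphism give
\[
h^q(G_s;\cF^a)=H^{q-2a}(Z_a;\varepsilon).
\]
For $a\geqslant2$, the sign representation has no invariants, so this group vanishes when $q\leqslant2a+2m-2$. Truncate the resolution at $a=2m+2$, as in Lemma~\ref{five}(c). For $q\leqslant2m-2$, we obtain an exact sequence
\[
H^{q-2}(Z_1)\to H^q(G_s)\to H^q(E_s)\to H^{q-1}(Z_1)\to H^{q+1}(G_s),
\]
compatible with multiplication by $H^*(G_s)$. In degrees at most $2m-2$, both $H^*(G_s)$ and $H^*(Z_1)$ equal $H^*(O^s)$. The class $\xi$ does not extend to $G_s$, so it maps to a generator of $H^0(Z_1)$. Hence multiplication by $\xi$ splits the sequence.
\end{proof}

Let $\delta(f)$ be the product of all critical values of $f\in P$, counted with multiplicities. It is a polynomial on $P$. Put $\bY=\bY_d(\mathsf M)$ and $D=\bY\cap\{\delta=0\}$. Then $\bY\setminus D=E_0$. For $O=O_{12}$, the map $E_1\to D$ is a proper bijection, and hence a homeomorphism.

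\begin{proposition}\label{susp}
There is a map from $\bY$ to the double suspension $\Sigma^2D$ that is bijective on $H^q$ for $q\leqslant2m-2$ and injective on $H^{2m-1}$.
\end{proposition}

\begin{proof}
Let $u\in H^2(\bY,E_0)$ be the pullback under $\delta$ of a generator of $H^2(\C,\C\setminus0)$. By versality, near each point of $D$ there are local coordinates in which $\delta$ is a unit times $\lambda_1$ or $4\lambda_1^3+27\lambda_2^2$. The local complement of $D$ is homotopy equivalent to a circle or to the complement of a trefoil knot. In both cases it has the homology of a circle, and $\delta$ induces an isomorphism on $H_1$. Thus the local cohomology with supports in $D$ is concentrated in degree $2$, and $u$ generates it at every point.

Choose an open neighbourhood $V$ of $D$ and a retraction $\rho:V\to D$. By the preceding paragraph, $c\mapsto\rho^*c\cdot u$ is an isomorphism $H^q(D)\to H^{q+2}(V,V\setminus D)$. In other words, the map
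\[
(\rho,\delta):(V,V\setminus D)\longrightarrow D\times(\C,\C\setminus0)
\]
is bijective on cohomology. The mapping cones of $V\setminus D\to V$ and $E_0\to\bY$ are homotopy equivalent. We therefore get maps
\[
\bY\longrightarrow\bY\cup\operatorname{Cone}(E_0)\longrightarrow\Sigma^2(D_+)\longrightarrow\Sigma^2D,
\]
where $D_+$ is $D$ with a disjoint base point. For $q\geqslant3$, the composite induces the natural map $H^q(\bY,E_0)\to H^q(\bY)$. By Lemma~\ref{strata}, $H^q(E_0)=0$ for $2\leqslant q\leqslant2m-2$. This proves the assertion for $q\geqslant3$. In lower degrees it holds because both spaces are $2$-connected.
\end{proof}

\begin{theorem}\label{thmM}
The Theorem on Maxwell Strata holds for $\tau=\mathsf M$.
\end{theorem}

\begin{proof}
By Proposition~\ref{susp} and the Whitehead--Serre theorem, $\pi_n(\bY)$ and $\pi_n(\Sigma^2D)$ have the same rank for $n\leqslant2m-2$. By Lemmas~\ref{jets} and~\ref{strata}, the Poincar\'e series of $D$ agrees with $a(t)$ through degree $2m-2$. By the Bott--Samelson theorem, $H_*(\Omega\Sigma^2D)$ is the tensor algebra on $\widetilde H_*(\Sigma D)$. Its series therefore agrees with $1/(1-t(a(t)-1))=L_{\mathsf M}(t)$ through degree $2m-1$. It remains to apply Corollary~\ref{free}.
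\end{proof}

\section{Cohomology of the Complements of Multiple Maxwell Strata}\label{Mult}

In this section, $O=O_1$. Put $\bY^r=\bY_d(\mathsf N_r)$ for $r\geqslant1$, and $\bY^0=E_0$. We take $W$ to be $H^*(O_1)$ with degrees raised by $2$, and $\overline W$ to be the same space with degrees raised by $1$. By Lemma~\ref{jets}, this $W$ agrees with that of the Introduction through degree $2m$, so the change does not affect the range under consideration.

Let $u\in W$ and $\bar u\in\overline W$ correspond to $1\in H^0(O_1)$. Define the differential graded algebra
\[
\mathrm K_r=\bigl(\Sym W/\Sym^{>r}W\bigr)\otimes(\R\oplus\R\bar u),\qquad dW=0,\quad d\bar u=u.
\]
We map it to the differential forms on $\bY^r$. The construction is a de Rham form of the Pontryagin--Thom construction for immersions \cite{KoS}.

Call a smooth function $\epsilon:\bY^r\to\R_{>0}$ \emph{admissible} if each $f$ has at most $r$ critical points with $|f(x)|\leqslant\epsilon(f)$, all of them nondegenerate. Small constants have this property locally, so a partition of unity gives an admissible function. Such critical points $x$ depend smoothly on $f$, as do their values $v_x$ and their jets $j_x\in O_1$ with the constant term omitted.

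Let $\vartheta=\frac1{2\pi}d\arg v$ on $\C\setminus0$. Choose a smooth $1$-form $\theta$ on $\C$ that equals $\vartheta$ for $|v|\geqslant1/2$, and put $\beta=d\theta$. Represent a homogeneous basis of $H^*(O_1)$, containing $1$, by closed forms $\omega$. Define
\[
\Phi_r(\omega)=\sum_x(v_x/\epsilon)^*\beta\wedge j_x^*\omega,\qquad
\Phi_r(\bar u)=\delta^*\vartheta+\sum_x(v_x/\epsilon)^*(\theta-\vartheta),
\]
where the sums run over the critical points with $|v_x|<\epsilon$. The singular terms in the second formula cancel, so all these forms are smooth. The forms $\Phi_r(\omega)$ are closed, and $d\Phi_r(\bar u)=\Phi_r(u)$. A product of $r+1$ forms $\Phi_r(\omega)$ vanishes, since $\beta\wedge\beta=0$. Hence $\Phi_r$ extends to a morphism of differential graded algebras defined on $\mathrm K_r$.

\begin{proposition}\label{model}
For fixed $r$ and large $d$, the map $\Phi_r$ is bijective on $H^q$ for $q\leqslant2m-2$ and injective on $H^{2m-1}$.
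\end{proposition}

\begin{proof}
For $r=0$, this is Lemma~\ref{strata}. Let $r\geqslant1$, and choose a function $\epsilon'\leqslant\epsilon$ admissible for $\bY^{r-1}$. Using $(1-t)\epsilon+t\epsilon'$ on $\bY^{r-1}\times[0,1]$, we extend $\Phi_r$ to the mapping cylinder of $\bY^{r-1}\subset\bY^r$. At $t=1$, the extension is the projection $\mathrm K_r\to\mathrm K_{r-1}$ followed by $\Phi_{r-1}$. The kernel of this projection is
\[
I=\Sym^rW\otimes(\R\oplus\R\bar u),
\]
with zero differential. We obtain a morphism of long exact sequences that includes a map $I\to H^*(\bY^r,\bY^{r-1})$.

The set $\bY^r\setminus\bY^{r-1}=E_r/S_r$ is a closed submanifold. It is given locally by the vanishing of $r$ critical values $v_1,\dots,v_r$, whose differentials are independent by Lemma~\ref{interp}. Thus
\[
H^q(\bY^r,\bY^{r-1})=H^{q-2r}(E_r)^{S_r}.
\]
Pass to the $S_r$-covering of a small tubular neighbourhood, and let $\beta_i$ be the pullback of $\beta$ corresponding to $v_i$. The form $\beta_1\wedge\dots\wedge\beta_r$ represents the Thom class. Hence $\omega_1\cdots\omega_r\in I$ maps to the symmetrization of $\omega_1\times\dots\times\omega_r\in H^*(O_1^r)$. Since $\beta\wedge\theta=0$, multiplication by $\bar u$ corresponds to multiplication by $\delta_r^*\vartheta$, where $\delta_r$ is the product of the remaining critical values. The function $\delta_r$ is an equation of $G_r\setminus E_r$.

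By Lemma~\ref{strata}, the map $I\to H^*(\bY^r,\bY^{r-1})$ is therefore bijective through degree $2m-2+2r$. The Five Lemma completes the induction.
\end{proof}

The minimal model of $\mathrm K_r$ is found by Golod's argument for truncated polynomial rings \cite{Go}.

\begin{lemma}\label{golod}
For $r\geqslant1$, the minimal model of $\mathrm K_r$ has $\ell_n$ generators of degree $n+1$, where the $\ell_n$ are the exponents \eqref{ell} of $L_{\mathsf N_r}(t)$.
\end{lemma}

\begin{proof}
Consider the Koszul complex
\[
\mathrm F=\bigl(\Sym W/\Sym^{>r}W\bigr)\otimes\Sym\overline W,
\]
whose differential maps $\overline W$ identically onto $W$. Without the truncation, its cohomology would be $\R$. Hence $H^{>0}(\mathrm F)$ is the cokernel of
\[
d:\Sym^{r-1}W\otimes\Sym\overline W\longrightarrow\Sym^rW\otimes\Sym\overline W.
\]
Exactness of the untruncated complex shows that the Poincar\'e series of these cokernels satisfy $b_r=\sigma_r\Pi-tb_{r-1}$, with $b_0=\Pi-1$. This recursion gives \eqref{br}. The product of two elements of $\Sym^rW\otimes\Sym\overline W$ is zero in $\mathrm F$. Choosing representatives there, we see that $\mathrm F$ is a model of a wedge of spheres. The loop space of this wedge has Poincar\'e series $1/(1-b_r(t)/t)$.

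Write $W=\R u\oplus W'$ and $\overline W=\R\bar u\oplus\overline W'$. Then $\mathrm F=\mathrm K_r\otimes\Sym\overline W'$ is a relative Sullivan algebra over $\mathrm K_r$. Denoting the generators of a minimal model by $\pi^*$, we have an exact sequence
\[
\cdots\longrightarrow(W')^n\longrightarrow\pi^n(\mathrm K_r)\longrightarrow\pi^n(\mathrm F)\longrightarrow(W')^{n+1}\longrightarrow\cdots.
\]
The first arrow is injective. Indeed, the quotient map from $\mathrm K_r$ to the algebra $\R\oplus W'$, with zero differential and $W'\cdot W'=0$, provides a left inverse. Thus $\pi^*(\mathrm K_r)\cong W'\oplus\pi^*(\mathrm F)$. The summand $W'$ contributes the factor $\Pi(t)/(1+t)$ to \eqref{ell}.
\end{proof}

\begin{theorem}\label{thmN}
The Theorem on Maxwell Strata holds for $\tau=\mathsf N_r$.
\end{theorem}

\begin{proof}
By Proposition~\ref{model}, the minimal models of $\mathrm K_r$ and of the de Rham algebra of $\bY^r$ have the same generators through degree $2m-2$. By Sullivan's theorem \cite{FHT}, the numbers of these generators are the ranks of the homotopy groups of $\bY^r$. Now apply Lemma~\ref{golod} and Corollary~\ref{free}.
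\end{proof}

Expanding the series in Theorems~\ref{thmM} and~\ref{thmN}, we obtain:

\begin{corollary}
Let $m\geqslant6$, and let $g$ have multiplicity at least $d_0$. The first Betti numbers $\dim H^q(\bU(g;\tau);\Q)$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}\hline
$\tau\setminus q$&$0$&$1$&$2$&$3$&$4$&$5$&$6$&$7$&$8$\\ \hline\hline
$\mathsf M$&$1$&$1$&$0$&$1$&$2$&$3$&$4$&$5$&$10$\\ \hline
$\mathsf N_2$&$1$&$1$&$0$&$1$&$2$&$3$&$4$&$4$&$8$\\ \hline
$\mathsf N_3$&$1$&$1$&$0$&$0$&$0$&$2$&$4$&$3$&$2$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

\section*{Appendix. The Groups $h^q(B;\cF)$}

The facts below are standard; see \cite[Ch.~II and III]{KS}. All manifolds are oriented. All sheaves are sheaves of $\F$-vector spaces, constructible with respect to semialgebraic stratifications.

\begin{itemize}
\item[(A1)] If the stalks of $\cF$ vanish outside an open set $V\subset B$, then $h^q(B;\cF)=h^q(V;\cF|_V)$. This is the adjunction between extension by zero and restriction.

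\item[(A2)] If a sheaf $\cF$ has codimension at least $c$, then $h^q(B;\cF)=0$ for $q<c$. Indeed, by Poincar\'e--Verdier duality, this group is dual to $H_c^{\dim B-q}(B;\cF)$.

\item[(A3)] If $p:\widetilde B\to B$ is a fibre bundle whose fibres are oriented manifolds of real dimension $n$, then $h^q(B;Rp_!\cG)\cong h^{q+n}(\widetilde B;\cG)$. The isomorphism is given by integration along the fibres and commutes with base change.

\item[(A4)] If $\varphi$ is an affine bundle, then $\varphi^*$ is bijective in all degrees. Indeed, $\varphi^{-1}$ commutes with $R\mathcal Hom$ for a submersion, and the fibres are contractible.

\item[(A5)] Let $\R_{>0}$ act on $B$, and let $\cF$ be locally constant along the orbits. Let $V\subset B$ be an open set such that $\{t\mid tb\in V\}$ is a nonempty interval for every $b\in B$. Then $h^q(B;\cF)\to h^q(V;\cF)$ is bijective. This is the restriction theorem for conic sheaves \cite[\S3.7]{KS}, applied to $R\mathcal Hom(\cF,\F_B)$.

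\item[(A6)] The functors $R^ip_!$ commute with base change. In particular, the stalk of $R^ip_!\cG$ at $b$ is $H^i_c(p^{-1}(b);\cG)$.
\end{itemize}

\end{document}
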